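# Nash Equilibria of Nonconvex Sensing and Power Allocation Games: Sharp Existence Conditions and Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scutari and Pang proved that their cognitive radio game has a Nash equilibrium (NE) when each user's Lagrangian has a definite Hessian on its whole domain. This hypothesis fails when the interference thresholds are small relative to the power budgets. We replace it by a condition on the set of maximizers of the Lagrangian, and we prove that, apart from a degenerate case, no weaker condition on individual users suffices. Definiteness is needed only at stationary points, both for existence and for uniqueness. This yields explicit conditions under which thresholds of order ln P suffice in place of order P, where P is the power budget, and others under which the thresholds are arbitrary. Among detectors that perform equally on all carriers, we characterize those that guarantee an NE on every channel. Finally, we show that unconditional existence is false. Without a global interference constraint, an NE always exists on one carrier, whereas deciding existence on two carriers is NP-hard.

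## 1 Introduction

A secondary user (SU) of licensed spectrum can protect the primary users in two ways: it can transmit less, or it can sense more accurately. Its expected interference is a product of powers and missed detection probabilities, so the joint choice is a nonconvex problem. This paper asks when a network of such users has an equilibrium.

### 1.1 Motivation and related work

The game was introduced by Scutari and Pang [1, 2], building on their theory of nonconvex games with side constraints [3]. Its first-order conditions always have a solution, called a quasi-NE [2]. The later work on such models that we know of, for example [4], also uses quasi-NE.

For true equilibria, the best result known to us is [1, Theorem 5]. It gives existence if each Lagrangian has a definite Hessian for all strategies and all bounded multipliers. It gives uniqueness if the Jacobian of the whole game is definite on the same set. One would like to drop these hypotheses, or to know exactly what must replace them.

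Several of our tools come from elsewhere.

- The truncation of the multipliers follows [1, 3], and the use of contractible best responses follows Debreu [5].
- The link between clearing prices and duality gaps is classical; see Harks [6]. Our converse is in the spirit of the maximal domain theorem of Gul and Stacchetti [7].
- We use index arguments as in [8], the scaling argument of Yates [9], and supermodularity [10].
- Nonexistence on directed interference graphs is known for discrete channel selection [11], and kernels of digraphs describe equilibria of public goods games [12].

### 1.2 Main contributions

1. We prove existence under a weaker condition on each SU, together with a converse (Theorem 2).
2. We reduce both hypotheses of [1, Theorem 5] to conditions at stationary points (Theorem 3).
3. We give explicit conditions that allow tight interference constraints (Theorem 4).
4. For detectors that are uniform across carriers, we give a necessary and sufficient condition for existence on all channels (Theorem 5).
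5. We disprove unconditional existence and show that the existence question is NP-hard (Theorem 6).

Section 2 describes the model, Section 3 states and discusses the results, and Section 4 concludes. The longer proofs are in Appendices A–E.

## 2 System Model

There are $Q$ SUs and $N$ carriers. We omit the index $q$ when considering a single SU. The standard normal distribution function and density are $\Phi$ and $\phi$.

### 2.1 The sensing phase

An SU chooses $s=(u,\tau)$. Its false alarm probability is $P^{\rm fa}=\Phi(-u)$, and $\tau$ is the square root of the number of samples, written $\hat\tau$ in [1]. The missed detection probability on carrier $k$ is
$$m_k(s)=\Phi(-t_k),\qquad t_k=b_k\tau-a_ku .$$
In the notation of [1], $a_k=\sigma_{k|0}/\sigma_{k|1}$ and $b_k=(\mu_{k|1}-\mu_{k|0})/\sigma_{k|1}$. We assume $0<a_k<1$ and $b_k>0$, as holds for the energy detector.

The requirements $P^{\rm fa}\le\beta\le\frac12$ and $m_k\le\alpha_k\le\frac12$ define a compact polygon, assumed nonempty:
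$$S=\{u\ge u_0,\ \ \tau^-\le\tau\le\tau^+,\ \ t_k\ge t_k^0\ \ \forall k\},\qquad u_0,\,t_k^0\ge0 .$$
The sensing part of the payoff is
$$G(s)=\ln\Phi(u)+\ln(1-\tau^2/L)-\tfrac{c_q}{2}(\tau-\bar\tau)^2 .$$
Here $L>(\tau^+)^2$ is the frame length in samples. The last term is the equi-sensing penalty of [1] with weight $c\ge0$. With sampling rates $f_q$,
$$c_q=\frac{c(1-1/Q)^2}{f_q},\qquad \bar\tau=\frac{\sqrt{f_q}}{Q-1}\sum_{r\ne q}\frac{\tau_r}{\sqrt{f_r}} .$$
On $S$, the function $G$ is strictly concave and each $m_k$ is convex.

The data $(a_k,b_k,\alpha_k,\beta,\tau^\pm,L)$ form the *detector*. It is *uniform* if $a_k,b_k,\alpha_k$ do not depend on $k$. We allow a *fixed sensing time* $\tau^-=\tau^+$, for which we put $c_q=\infty$ in all conditions below.

### 2.2 The transmission phase

The power vector lies in $\mathcal P=\{0\le p\le p^{\max},\ \sum_kp_k\le P\}$. Given cross gains $d_{qr,k}\ge0$, the noise plus multiuser interference is
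$$n_k=\sigma_k^2+\sum_{r\ne q}d_{qr,k}\,p_{r,k}>0 .$$
Write $\rho_k=p_k/n_k$ for the signal to interference plus noise ratio (SINR), and put $v_k=\rho_k/(1+\rho_k)$. For a strategy $x=(s,p)\in\mathcal Y=S\times\mathcal P$, the rate and the interference caused to the primary user are
$$R=\sum_k\ln(1+\rho_k),\qquad J(x)=\sum_kw_km_k(s)p_k,\qquad w_k>0 .$$

### 2.3 The game

Let $I_q>0$ be the local thresholds and $I>0$ the global threshold. A pair $(x,\pi)$ is an **NE** if

- each $x_q$ maximizes $G_q+\ln R_q-\pi J_q$ over $\{x_q\in\mathcal Y_q:J_q\le I_q\}$, given $x_{-q}$; and
- $0\le\pi\perp I-\sum_qJ_q\ge0$.

This is the game $\mathcal G(\mathcal X,\boldsymbol\theta)$ of [1]. If $I$ is too large to bind, then $\pi=0$, and we say that the global constraint is *absent*.

We will use the functions
$$H(t)=\frac{\phi(t)}{\Phi(-t)},\qquad h(u)=H(-u),\qquad E(\rho)=\frac{\rho}{(1+\rho)\ln(1+\rho)} .$$
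The function $E$ decreases from 1 to 0. It is classical [13] that $H'=H(H-t)\in(0,1)$. Hence $u+h(u)$ and $t/H(t)$ are increasing, and
$$H(t)\,(H(t)-t)<1,\qquad 0<H(t)-t\le u+h(u)\qquad(t,u\ge0).\tag{1}$$

## 3 Solution Analysis: Nash Equilibria

### 3.1 Existence of the NE

The rivals affect an SU only through its *environment* $e=(n,\bar\tau)$. For $\mu\ge0$, define
$$\mathcal L(x)=G(s)+\ln R-\mu J(x),\qquad \mathcal M(e,\mu)=\operatorname*{argmax}_{x\in\mathcal Y}\mathcal L(x).$$
A *stationary point* is a point with $p\ne0$ that satisfies the first-order conditions of this maximization. A *KKT point of the game* is a triple $(x,\lambda,\pi)$ in which each $x_q$ is stationary for $\mu_q=\lambda_q+\pi$, and
$$0\le\lambda_q\perp I_q-J_q\ge0,\qquad 0\le\pi\perp I-\textstyle\sum_qJ_q\ge0.\tag{2}$$
Every NE gives a KKT point, because the feasible direction $(0,-p)$ strictly decreases $J$ and so provides a constraint qualification.

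**Lemma 1.** *Every stationary point satisfies $\mu J\le\sum_kv_k/R<1$. Consequently, suppose each $x_q$ is stationary for $\lambda_q+\pi$, with $\lambda_q,\pi\ge0$. Then $J_q\ge I_q$ implies $\lambda_q<1/I_q$, and $\sum_qJ_q\ge I$ implies $\pi<Q/I$.*

*Proof.* The derivative of $\mathcal L$ along $(0,p)$ is $\sum_kv_k/R-\mu J$. It is nonnegative because $(0,-p)$ is feasible. Also $v_k<\ln(1+\rho_k)$ whenever $\rho_k>0$. ∎

Put $\bar\mu_q=1/I_q+Q/I$. Call SU $q$ **regular** if $\mathcal M_q(e,\mu)$ is contractible, for instance a single point, for all $\mu\in[0,\bar\mu_q]$ and all environments produced by $x_{-q}\in\mathcal Y_{-q}$.

**Theorem 2.**

**(a)** *If every SU is regular, the game has an NE.*

**(b)** *Let $c=0$. Suppose that an SU has a finite set $\mathcal M(n^*,\mu^*)$ with at least two points, for some $n^*>0$ and $\mu^*\ge0$. Then, with suitable noise levels, cross gains and thresholds, this SU belongs to a game with no NE. Its environments in that game are arbitrarily close to $n^*$, and all the other SUs are regular.*

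*Proof of (a).* On $\prod_q\mathcal Y_q\times\prod_q[0,1/I_q]\times[0,Q/I]$, consider the correspondence that

- replaces $x_q$ by $\mathcal M_q(e_q,\lambda_q+\pi)$;
- replaces $\lambda_q$ by the maximizers of $\lambda_q(J_q-I_q)$; and
- replaces $\pi$ by the maximizers of $\pi(\sum_qJ_q-I)$.

Since $\exp\mathcal L_q$ is continuous, this correspondence is upper semicontinuous. Its values are compact and contractible. By the Eilenberg–Montgomery theorem [14], such a correspondence of a compact convex set into itself has a fixed point.

At the fixed point, $J_q>I_q$ would force $\lambda_q=1/I_q$, and $\sum_qJ_q>I$ would force $\pi=Q/I$. Lemma 1 excludes both, so (2) holds. A global maximizer of $\mathcal L_q$ that satisfies (2) solves the constrained problem of SU $q$. ∎

Part (b) is proved in Appendix A.

### 3.2 Conditions at stationary points, and uniqueness

Let $\mathbf A(x,\lambda,\pi)$ be the Jacobian of $(-\nabla_{x_q}\mathcal L_q)_q$ with respect to $x$. It may be taken in our coordinates or in the coordinates $(\tau,p,P^{\rm fa})$ of [1]. The set $\mathcal Y$ is convex in both.

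**Theorem 3.**

**(a)** *If every stationary point of $\mathcal L$ is a strict local maximizer, then $\mathcal M(e,\mu)$ is a single point. In particular, the game has an NE if, for all $q$, all environments and all $\mu\le\bar\mu_q$, the matrix $-\nabla^2\mathcal L_q$ is positive definite at the stationary points of $\mathcal L_q$.*

**(b)** *If $\mathbf A$ is positive definite at every KKT point of the game, then all KKT points have the same $x$. Hence there is at most one equilibrium strategy profile, and exactly one if the SUs are regular.*

*Proof.* See Appendix B.

### 3.3 Explicit conditions

Put $\bar H_k=H(b_k\tau^+-a_ku_0)$ and $h_0=h(u_0)$. Choose $\rho^*>0$ such that, with $C=(c_q+2/L)/E(\rho^*)$,
$$a_k+\frac{b_k^2}{C}+\frac{\bar H_k}{\rho^*}\left(\frac{a_k}{u_0+h_0}+\frac{b_k^2\bar H_k}{C}\right)<1\qquad\text{for all }k.\tag{3}$$
The left side tends to $a_k<1$ as $\rho^*\to\infty$. So $\rho^*$ exists for every $c\ge0$, and it depends only on the detector and $c_q$.

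For a uniform detector, also put
$$\kappa=\frac{t^0}{H(t^0)},\qquad \frac1\gamma=\frac{h_0}{u_0+h_0}+\chi,\qquad 
\chi=\begin{cases}1,&c_q=0,\\ b^2\bar H^2/c_q,&c_q>0.\end{cases}$$

**Theorem 4.** *An SU is regular in each of the following cases.*

**(a) Any detector and any weights.** *Let $\bar n_k$ be the largest value of $n_k$, and let $\bar R=\sum_k\ln(1+P/\sigma_k^2)$. For all $k$,*
$$p_k^{\max}\ge\rho^*\bar n_k,\qquad (1+\rho^*)\,\bar n_k\left(\bar\mu_q\bar R\,\alpha_kw_k+\frac NP\right)\le1.\tag{4}$$

**(b) Any thresholds.** *The detector is uniform, the weights $w_k$ are equal, the masks are redundant ($p_k^{\max}\ge P$), and*
$$\kappa+\gamma\theta_*\ge\min\{N,\,1/\theta_*\},\qquad\theta_*=E(\bar\rho).\tag{5}$$
*Here $\bar\rho$ is any upper bound on the SINRs that waterfilling the power $P$ produces in the SU's environments. One may take $\bar\rho=P/\min_k\sigma_k^2$.*

**(c) Any channels, powers and thresholds.** *$N=1$ and $c_q\ge b^2/(1-a)$.*

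*Moreover, if $N=1$ and all sensing times are fixed, there is exactly one equilibrium strategy profile, whatever the cross gains.*

*Proof.* See Appendix C.

### 3.4 Detectors that guarantee an NE on every channel

Let $c=0$ and fix a uniform detector. Its best efficiency at missed detection level $m$ is
$$g(m)=\max\{e^{G(s)}:s\in S,\ m(s)\le m\}.$$
Let $m^0$ be the smallest maximizer of $g$. Let $m^1\le m^0$ be the largest maximizer of $g(m)/m$.

**Theorem 5.** *The following are equivalent.*

1. *Every game whose SUs have this detector has an NE, whatever the numbers of users and carriers, the channels, the weights, the power constraints and the thresholds.*
2. *Every such game with $Q=1$ and $N=2$ has an NE.*
3. *The function $\ln(g(m)/m)$ is concave on $[m^1,m^0]$.*

*Proof.* See Appendix D.

Suppose the sensing time is fixed and $S$ is not a single point. Differentiating twice shows that condition 3 reads
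$$h(u)\,\big(u+h(u)+at\big)\ge a^2H(t)^2\quad\text{for all feasible $u$ with }h(u)<aH(t).$$
For given ranges of $u$ and $t$, this holds when $a$ is small, that is, when the primary signal is strong. It fails when the sensing time is long, because $h(u)$ is then close to zero at the largest feasible $u$.

### 3.5 Nonexistence and hardness

**Theorem 6.** *Let the global constraint be absent, and let $c\ge0$ be arbitrary.*

**(a)** *If $N=1$, an NE always exists.*

**(b)** *Let $N=2$ and fix any $a,b,\alpha,\beta$. There are a number $K$ and an SU with a uniform detector having these parameters, with the following property. It is NP-hard to decide whether a game of copies of this SU, with cross gains in $\{0,K\}$, has an NE. One such game with three SUs has none.*

*Proof.* See Appendix E.

### 3.6 Discussion on the existence and uniqueness conditions

**Relation to [1].** The multiplier bound $\lambda^{\max}$ printed in [1] does not involve the global threshold $I$. However, $\pi I\to Q$ as $I\to0$. Indeed, the power budgets, masks and local constraints become slack, so $\pi J_q=\sum_kv_k/R\to1$. We therefore read [1, Theorem 5] with the bounds of Lemma 1. Our proofs work equally with any other bounds that the truncated multipliers cannot attain. With this reading, both parts of that theorem are special cases of Theorem 3.

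**Size of the improvement.** Consider the $2\times2$ minor of $-\nabla^2\mathcal L$ in the variables $(P^{\rm fa},p_k)$, at a point where $p_k$ is of order $P$. Let $P$ and the masks grow while the $\bar n_k$ stay bounded. The diagonal entries are $O(1+\mu P)$ and $O(P^{-2})$, and the off-diagonal entry is of order $\mu$. Definiteness on all of $\mathcal Y$ thus forces $\mu=O(1/P)$, which means thresholds of order at least $P$.

In the same regime, (4) holds with thresholds of order $\ln P$, and these constraints do bind. The constant is governed by $\rho^*$. For a fixed sensing time, $\rho^*$ need only exceed $\max_k a_k\bar H_k/[(1-a_k)(u_0+h_0)]$. For $c=0$ it is exponentially large in $b_k^2L$.

The same minor shows that the hypothesis of [1] fails for any fixed system once the thresholds are small enough. Theorems 4(b), 4(c) and 5 place no restriction on the thresholds.

**An example.** For $\alpha=\beta=0.1$, condition (5) holds in each of these cases:

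| Sensing time | Carriers | SINR bound |
|---|---|---|
| fixed, or $c$ large | any $N$ | $\bar\rho=18$ |
| free, $c=0$ | any $N$ | $\bar\rho=0.9$ |
| free, $c=0$ | $N=1$ | $\bar\rho=20$ |

## 4 Conclusions

Equilibrium existence in this game depends on whether a user's optimal response can jump between separate sensing and power choices. Such jumps can destroy the equilibrium, and they make its existence NP-hard to decide. Without them an NE exists, however tight the interference constraints are.

Three gaps remain. The converse in Theorem 2(b) assumes $c=0$ and does not cover an infinite noncontractible set of maximizers. Theorem 5 is limited to uniform detectors and $c=0$. For $N\ge2$ we weaken the uniqueness hypothesis but give no new closed-form bound on the cross gains.

## Appendix A. Proof of Theorem 2(b)

Let $\mathcal M(n^*,\mu^*)=\{x^1,\dots,x^r\}$. We have $\mu^*>0$, since $\mathcal L$ is strictly concave for $\mu=0$. The power vectors $p^i$ are distinct, since $\mathcal L$ is strictly concave in $s$.

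**Case 1: the values $J(x^i)$ are not all equal.** Take this SU alone, with noise $n^*$ and a local threshold too large to bind. Choose $I$ between the extreme values $J(x^i)$ and different from all of them.

Adding two optimality inequalities shows that the optimal interference is nonincreasing in the price. So $\pi<\mu^*$ gives $J>I$, while $\pi\ge\mu^*>0$ gives $J\ne I$. There is no NE.

**Case 2: all the values $J(x^i)$ equal $J^*$.** Then $N\ge2$. Indeed, for $N=1$ stationarity gives $p=\min\{P,p^{\max},nE^{-1}(\mu^*J^*)\}$, so the $p^i$ would coincide.

Give the SU the local threshold $J^*$, and make all other thresholds too large to bind. In environment $n^*$, its best responses are exactly the $x^i$.

*Step 1: steering the response.* The gradients $\nabla_n\ln R=(-v_k/(n_kR))_k$ at the $x^i$ are distinct. Otherwise two of the points satisfy $v'=\omega v$ and $R'=\omega R$ for some $\omega\ge1$. Since $R=-\sum_k\ln(1-v_k)$ is strictly convex in $v$ and vanishes at 0, this forces $\omega=1$ and hence $p=p'$.

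Relabel so that the gradients at $x^1$ and $x^2$ are vertices of the convex hull of all the gradients. Let them be exposed by directions $z^1$ and $z^2$. Relabel again so that $p^1_j<p^2_j$ for some carrier $j$.

As $\epsilon\downarrow0$, all best responses at $n^*+\epsilon z^i$ tend to $x^i$, for $i=1,2$. To see this, compare such a response with $x^i$ in both environments, subtract, and divide by $\epsilon$. Any limit point then maximizes $z^i\cdot\nabla_n\ln R$ over $\{x^1,\dots,x^r\}$.

Choose a nondegenerate interval $[\ell_1,\ell_2]\subset(p_j^1,p_j^2)$ that contains no $p^i_j$. For $n$ near $n^*$, no best response has $p_j\in[\ell_1,\ell_2]$. Put $B=1$ if $p_j>\ell_2$, and $B=0$ if $p_j<\ell_1$.

*Step 2: gates.* A gate is an SU with unit power whose set $S$ is a single point. It is regular, and it simply waterfills.

Fix a carrier $k\ne j$ and put $K=2/(\ell_2-\ell_1)$. Give the gate the level $1+Kp_j$ on carrier $j$, the level $1+K(\ell_1+\ell_2)/2$ on carrier $k$, and very large noise elsewhere. It then transmits exactly $1-B$ on carrier $j$ and $B$ on carrier $k$.

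A second gate, which reads the first on carrier $j$, transmits $B$ on $j$ and $1-B$ on $k$. Thus both $B$ and $1-B$ are available on every carrier.

*Step 3: feedback.* Give the original SU the noise $\sigma_k^2=n_k^*+\epsilon\min(z_k^1,z_k^2)$. On carrier $k$, let it hear $B$ or $1-B$ with gain $\epsilon|z_k^1-z_k^2|$. Make this choice so that $n=n^*+\epsilon z^1$ when $B=1$, and $n=n^*+\epsilon z^2$ when $B=0$.

Every environment is within $O(\epsilon)$ of $n^*$, so $B$ is defined at any NE when $\epsilon$ is small. If $B=1$, the best response is near $x^1$, so $B=0$. If $B=0$, it is near $x^2$, so $B=1$. Hence there is no NE. ∎

## Appendix B. Proof of Theorem 3

**(a)** Suppose $x^1\ne x^2$ are maximizers. Let $\ell$ be the supremum of the levels $\ell'$ for which both lie in one component of $\{\mathcal L\ge\ell'\}$. It is finite, because the segment between them avoids $p=0$.

Intersecting these nested compact components gives a compact connected set $D$ that contains both points and on which $\mathcal L\ge\ell$. No point of $D$ at level $\ell$ is stationary, since a strict local maximizer at that level would be isolated in $D$.

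For small $\epsilon$, consider the projected gradient map $T(x)=\Pi_{\mathcal Y}(x+\epsilon\nabla\mathcal L(x))$. It is continuous on $D$, fixes the stationary points, and strictly increases $\mathcal L$ at the other points of $D$. So $T(D)$ is compact and connected, contains $x^1$ and $x^2$, and satisfies $\min_{T(D)}\mathcal L>\ell$. This contradicts the definition of $\ell$.

The last assertion of (a) now follows from Theorem 2(a).

**(b)** Let $Z$ be the domain used in the proof of Theorem 2(a), with the added constraints $\sum_kp_{q,k}\ge\epsilon$. For $z=(x,\lambda,\pi)$, put
$$\Psi(z)=\Big((-\nabla_{x_q}\mathcal L_q)_q,\ (I_q-J_q)_q,\ I-\textstyle\sum_qJ_q\Big).$$
If $\epsilon$ is small and $0<\sum_kp_{q,k}\le\epsilon$, then $(0,p_q)$ is a feasible ascent direction for every $\mu\le\bar\mu_q$. Together with Lemma 1, this shows that the KKT points are exactly the fixed points of $z\mapsto\Pi_Z(z-\Psi(z))$.

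Take a KKT point $z^*$, and let $\Lambda$ be the set of KKT points with the same $x$. This set is compact and convex. The symmetric part of the Jacobian of $\Psi$ is $\operatorname{diag}(\frac12(\mathbf A+\mathbf A^T),0)$.

Hence $\Lambda$ has a convex neighborhood $O$ in $Z$ on whose closure
$$(z-z')\cdot(\Psi(z)-\Psi(z'))\ge0,$$
with strict inequality if $x\ne x'$. So $\bar O$ contains no KKT point outside $\Lambda$. By compactness, there are finitely many such sets $\Lambda$.

For $0<\vartheta\le1$, the map $\Psi_\vartheta(z)=(1-\vartheta)\Psi(z)+\vartheta(z-z^*)$ is strongly monotone on $\bar O$. Therefore $z^*$ is the only fixed point of $z\mapsto\Pi_Z(z-\Psi_\vartheta(z))$ in $\bar O$. At $\vartheta=1$ this map is constant. By homotopy invariance, $\Lambda$ has fixed point index 1.

The indices sum to 1, because $Z$ is compact and convex. So there is exactly one set $\Lambda$. ∎

## Appendix C. Proof of Theorem 4

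### C.1 The second variation

Fix a stationary point and multipliers for the linear constraints defining $\mathcal Y$. Call $\xi=(\xi_u,\xi_\tau,(\xi_k)_k)$ *critical* if it is orthogonal to the normal of every constraint with a positive multiplier. For a fixed sensing time, $\xi_\tau=0$.

By the second-order sufficient condition and Theorem 3(a), it suffices to prove $\mathcal D=-\xi^T\nabla^2\mathcal L\,\xi>0$ for every critical $\xi\ne0$.

Write $h=h(u)$, $H_k=H(t_k)$, and
$$\theta_k=\mu w_km_kp_k,\qquad \delta_k=H_k(a_k\xi_u-b_k\xi_\tau),\qquad y_k=\frac{\xi_k}{n_k+p_k},$$
$$A=\frac{2(L+\tau^2)}{(L-\tau^2)^2}+c_q,\qquad \mathcal B=h(u+h)\xi_u^2+A\xi_\tau^2 .$$
Direct differentiation gives
$$\mathcal D=\mathcal B+\sum_k\theta_k\frac{t_k}{H_k}\delta_k^2+\frac1R\sum_ky_k^2+\frac1{R^2}\Big(\sum_ky_k\Big)^2+2\sum_k\mu w_km_k\delta_k\xi_k.\tag{6}$$

If $\xi_u\neq0$, the multiplier of $u\ge u_0$ vanishes. If $\xi_\tau\neq0$, the multipliers of the bounds on $\tau$ vanish. Stationarity then gives
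$$\xi_u\ne0\ \Rightarrow\ \sum_k\theta_ka_kH_k\le h,\qquad 
\xi_\tau\ne0\ \Rightarrow\ \sum_k\theta_kb_kH_k\le-\partial_\tau G.\tag{7}$$

### C.2 Part (a)

Let $\nu$ be the multiplier of the total power constraint. If $p_k>0$, then
$$\frac1{R(n_k+p_k)}\ge\mu w_km_k+\nu .\tag{8}$$
The reverse inequality holds if $p_k<p_k^{\max}$.

Multiplying (8) by $p_k$ and summing gives $\nu P\le N/R$. So whenever $p_k<p_k^{\max}$,
$$\frac1{n_k+p_k}\le\bar\mu_q\bar R\alpha_kw_k+\frac NP .$$
By (4), it follows that $\rho_k\ge\rho^*$ for all $k$. Lemma 1 then gives $\sum_k\theta_k\le E(\rho^*)$, and hence $C\sum_k\theta_k\le A$.

If $\xi_u=\xi_\tau=0$, then $\mathcal D>0$ is clear from (6). Otherwise put $\eta_k=\mu w_km_kR(n_k+p_k)$. By (8) we have $\eta_k\le1$, and also $\theta_k=\eta_kv_k/R$. Thus
$$\frac{y_k^2+2\eta_k\delta_ky_k}{R}\ge-\frac{\eta_k\delta_k^2}{R}\ge-\theta_k\Big(1+\frac1{\rho^*}\Big)\delta_k^2 .$$
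Substituting in (6), we get
$$\mathcal D\ge\mathcal B-\sum_k\theta_k\Big(1-\frac{t_k}{H_k}+\frac1{\rho^*}\Big)\delta_k^2 .$$

The Cauchy–Schwarz inequality gives
$$\delta_k^2\le\Big(\frac{a_kH_k}{u+h}+\frac{b_k^2H_k^2}{C}\Big)\Big(a_kH_k(u+h)\xi_u^2+C\xi_\tau^2\Big).$$
By (1), the first factor times $1-t_k/H_k+1/\rho^*$ is at most the left side of (3), which is less than 1. By (7) and $C\sum_k\theta_k\le A$, the $\theta_k$-weighted sum of the second factors is at most $\mathcal B$. Therefore $\mathcal D>0$.

### C.3 Parts (b) and (c)

Delete the redundant masks. For $N=1$, merge the mask into $P$.

All the $\delta_k$ equal one number $\delta$. Put $\theta=\mu J<1$ and $\omega=\sum_k\xi_k/\sum_kp_k$. The last term of (6) is $2\theta\delta\omega$. If it vanishes, then $\mathcal D>0$, so assume that it does not.

*Power terms.* Since $\omega\ne0$, criticality gives $\nu=0$. Hence $1/(R(n_k+p_k))=\mu wm$ whenever $p_k>0$ or $\xi_k\ne0$. So $p$ is a waterfilling allocation, and
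$$\theta=\frac{\sum_kv_k}R\ge\theta_*,\qquad \frac{\sum_ky_k}R=\theta\omega .$$
The two terms of (6) that involve $y$ therefore sum to at least $\theta^2\omega^2(1+R/N)$. Moreover, $\sum_kv_k\ge1-e^{-R}>R/(1+R)$. Thus
$$\theta(1+R/N)>\max\{\theta_*,\,1/N\}.\tag{9}$$

*Sensing terms.* Put
$$X_u=\frac{\theta a^2H^2}{h(u+h)},\qquad X_\tau=\frac{\theta b^2H^2}{A},$$
replacing either by 0 if the corresponding component of $\xi$ vanishes. By Cauchy–Schwarz, $\theta\delta^2\le(X_u+X_\tau)\mathcal B$. Therefore
$$\frac{\mathcal D}\theta\ge\Gamma\delta^2+2\delta\omega+\theta\Big(1+\frac RN\Big)\omega^2,\qquad 
\Gamma=\frac tH+\frac1{X_u+X_\tau}.$$
It remains to show that $\Gamma\,\theta(1+R/N)>1$.

For (b), inequality (7) gives $\theta X_u\le h/(u+h)\le h_0/(u_0+h_0)$. Also $\theta X_\tau\le\chi$. For $c_q>0$ this is immediate, and for $c_q=0$ it follows from (7) and $A\ge(\partial_\tau G)^2$. Hence $\Gamma\ge\kappa+\gamma\theta_*$, and (5) and (9) finish the proof.

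For (c), inequalities (7) and (1) give
$$\Big(1-\frac tH\Big)(X_u+X_\tau)\le\frac{a(H-t)}{u+h}+\frac{b^2H(H-t)}{c_q}\le a+\frac{b^2}{c_q}\le1 .$$
So $\Gamma\ge1$, and (9) with $N=1$ finishes the proof.

### C.4 Uniqueness for one carrier and fixed sensing times

Existence follows from (c) and Theorem 2(a). At an NE, put $\theta_q=(\lambda_q+\pi)J_q$. Stationarity in $p_q$ gives $\theta_q\le E(\rho_q)$, with equality if $p_q<P_q$.

The ratio $h(u)/(aH(t))$ strictly decreases in $u$, because its logarithmic derivative is $a(H-t)-(u+h)<0$. So stationarity in $u$ makes $m_q$ a nonincreasing function of $\theta_q$ alone.

Any two equilibria, one of them marked by primes, satisfy the following.

1. If $\max_qp_q'/p_q>1$ is attained at $q$, then $m_q'\ge m_q$ and $\theta_q'<\theta_q$, so $J_q'>J_q$. Indeed, the noise is positive, so $\rho_q'>\rho_q$. Since $p_q<P_q$, we get $\theta_q'\le E(\rho_q')<E(\rho_q)=\theta_q$.
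2. If $\pi'\ge\pi$ and $J_q'>J_q$, then $\lambda_q=0$. Hence $\theta_q'\ge\theta_q$ and $m_q'\le m_q$.

Assume $\pi'\ge\pi$. Facts 1 and 2 give $p'\le p$, and fact 2 then gives $J_q'\le J_q$ for all $q$.

If $\pi'>\pi$, then $\sum_qJ_q'=I\ge\sum_qJ_q$, so $J'=J$. If $\pi'=\pi$, then $J'=J$ by symmetry. Fact 1, with the two equilibria exchanged, now gives $p'=p$. Hence $m'=m$ and $x'=x$. ∎

## Appendix D. Proof of Theorem 5

Since $G$ is concave and $m(s)$ is convex, $\ln g$ is concave. It is continuous and strictly increasing on $[m_{\min},m^0]$, where $m_{\min}=\min_Sm(s)$. For $m$ in this interval, $g(m)$ is attained at a unique point $s$, and $m(s)=m$. Put $\psi(m)=\ln(g(m)/m)$.

**3 implies 1.** At a maximizer of $\mathcal L$, the level $m=m(s)$ satisfies $m\le m^0$ and $e^{G(s)}=g(m)$.

It also satisfies $m\ge m^1$. Otherwise, pass to level $m^1$ and multiply $p$ by $m/m^1$. This leaves $J$ unchanged. By strict concavity of $R$, the new throughput exceeds $g(m^1)(m/m^1)R\ge g(m)R$.

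In the variables $(m,y)$ with $y=mp$, the problem is therefore to maximize
$$\psi(m)+\ln\big(mR(y/m)\big)-\mu\sum_kw_ky_k$$
over the convex set $\{m^1\le m\le m^0,\ y\in m\mathcal P\}$. The function $mR(y/m)$ is the perspective of a concave function, so the objective is concave. Thus $\mathcal M$ is homeomorphic to a compact convex set, and Theorem 2(a) applies.

**1 implies 2.** This is immediate.

**2 implies 3.** Take noise $1/\epsilon$ on both carriers, weights $(1,\epsilon)$, masks $(1/\epsilon,1)$ and total power $1+1/\epsilon$. Let the local threshold be too large to bind. Define
$$F_\epsilon(I)=\max\{G+\ln(R/\epsilon):x\in\mathcal Y,\ J(x)\le I\}.$$
An NE for the global threshold $I$ gives $F_\epsilon(I')\le F_\epsilon(I)+\pi(I'-I)$ for all $I'>0$. So condition 2 makes $F_\epsilon$ concave.

For fixed $I$, the feasible powers stay bounded as $\epsilon\to0$, and $R/\epsilon\to p_1+p_2$ uniformly. Hence the limit
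$$F(I)=\max_{m_{\min}\le m\le m^0}\{\psi(m)+\ln(m+I)\}$$
is concave.

On the other hand, $e^F$ is the maximum of the affine functions $g(m)+Ig(m)/m$, so it is convex. It follows that $F$ is differentiable, and that every maximizing affine function is tangent to $e^F$. The maximizer $m(I)$ is the ratio of the intercept of the tangent to its slope. It is therefore unique and continuous, and $F'(I)=1/(m(I)+I)$.

We have $m(I)\ge m^1$, because smaller levels give both a smaller intercept and no larger slope. Also $m(I)\to m^0$ as $I\to0$, and $m(I)\to m^1$ as $I\to\infty$. So every $m\in(m^1,m^0)$ equals $m(I)$ for some $I>0$.

For $m'$ near $m$, put $I'=I+m-m'$. Then
$$\psi(m')+\ln(m+I)\le F(I')\le\psi(m)+\ln(m+I)+F'(I)(m-m').$$
Thus the continuous function $\psi$ has a local upper supporting line at every interior point of $[m^1,m^0]$. Such a function is concave. ∎

## Appendix E. Proof of Theorem 6

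### E.1 One carrier

Use the coordinates $(t,\tau,p)$, so that $u=(b\tau-t)/a$. Since $\ln R\to-\infty$ uniformly as $p\to0$, there is $\epsilon>0$ such that all best responses have $p>\epsilon$. We may thus use the strategy sets
$$\tau^-\le\tau\le\tau^+,\quad t^0\le t\le b\tau-au_0,\quad 
\epsilon\le p\le\min\Big\{P,\ p^{\max},\ \frac{I_q}{w\Phi(-t)}\Big\}.$$
Each constraint bounds one coordinate by a constant or by an increasing function of another coordinate. So these sets are compact sublattices.

The term $\ln\Phi((b\tau-t)/a)$ is supermodular in $(t,\tau)$, because $\ln\Phi$ is concave. The penalty term has increasing differences in $(\tau,\bar\tau)$. The term $\ln R$ has increasing differences in $(p,n)$, because $p\,\partial_p\ln R=E(p/n)$ increases with $n$.

The game is therefore supermodular, with continuous payoffs on compact sublattices. Every such game has an NE [10].

### E.2 Two carriers

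A *kernel* of a digraph is a vertex set that contains a vertex exactly when it contains none of that vertex's out-neighbors. Deciding whether a kernel exists is NP-complete, even when all out-degrees are at most 2 [15]. The directed triangle has no kernel.

*Step 1: the SU.* Take $P=I_q=w_2=1$, masks $(1,1)$, and noise $(1/16,1)$. Choose a rational $\delta>0$ such that
$$\Phi(u_0+1)(\ln2+16\delta)<\Phi(u_0+2)\ln2.\tag{10}$$
This implies $\ln2+16\delta<\ln2/\Phi(1)<\ln3$. Put $K=2/\delta$ and $\epsilon=\delta/64$.

Write $m(u)=\Phi(au-b\tau^+)$. The ratio $m(u_0+1)/m(u_0)$ tends to infinity with $\tau^+$. So we can choose rational $\tau^+$ and $w_1$ such that $(u_0+2,\tau^+)\in S$ and
$$w_1m(u_0)\le1<\epsilon\,w_1m(u_0+1).\tag{11}$$
Choose any rational $\tau^-\in(0,\tau^+)$. Then choose a rational $L$ so large that $(b/a)h(u)>2\tau/(L-\tau^2)$ on $S$. None of these constants depends on the digraph.

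Place one copy of this SU at each vertex. Put $d_{qr,1}=K$ for each arc $(q,r)$, and let all other cross gains be zero.

*Step 2: sensing times.* Moving $(u,\tau)$ in the direction $(b/a,1)$ leaves $m$ unchanged. It strictly increases $G$ whenever $\tau\le\bar\tau$.

Applying this to an SU with the smallest $\tau$ shows that all SUs use $\tau^+$ at any NE. It also shows that every best response to such rivals uses $\tau^+$. Each SU therefore maximizes $\Phi(u)R$ subject to $m(u)(w_1p_1+p_2)\le1$.

*Step 3: best responses.* They have three properties.

1. *If $n_1\ge2$, then $p_1=0$.* The allocation $(0,1)$ is then the unique maximizer of $R$, and it is compatible with every feasible $u$.
2. *In all cases, $p_1\notin[\epsilon,\delta]$.* If $p_1\ge\epsilon$, then (11) forces $u<u_0+1$. If $p_1\le\delta$, then $R\le\ln2+16\delta$. By (10), a strategy with both properties is worse than $u=u_0+2$ with $p=(0,1)$.
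3. *If $n_1\le1/8$, then $p_1>\delta$.* By (11), the choice $u=u_0$ with $p=(1,0)$ is feasible. It earns at least $\frac12\ln9=\ln3$, which exceeds $\ln2+16\delta$.

*Step 4: equilibria and kernels.* Given an NE, let $V=\{q:p_{q,1}>\delta\}$. If $q$ has an out-neighbor in $V$, then $n_1\ge K\delta=2$, so $q\notin V$ by property 1. If it has none, property 2 gives $n_1\le1/16+2K\epsilon=1/8$, so $q\in V$ by property 3. Hence $V$ is a kernel.

Conversely, let $V$ be a kernel. Let its members play a best response to $n=(1/16,1)$ and $\bar\tau=\tau^+$. Let the other SUs play $\tau^+$, the largest feasible $u$, and $p=(0,1)$. The members of $V$ then receive no interference, and by property 3 all the others have $n_1\ge2$. This profile is an NE.

So the game has an NE exactly when the digraph has a kernel. ∎
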